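\documentclass[11pt, reqno, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\renewcommand{\hat}{\widehat}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Asymptotics of the discrete convex LSE for an arbitrary pmf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the weak limit of the convex least squares estimator (LSE) for a sample from any probability mass function (pmf) on $\NN$. Neither a finite support nor convexity is assumed. The rescaled error always converges in $\ell_2$, and its partial sums converge uniformly. For each $r\in[1,2)$, and so in particular for total variation, we give a necessary and sufficient condition for convergence in $\ell_r$. It involves the spacing of the knots, and can hold when the empirical pmf is not $\sqrt n$-consistent in $\ell_r$. For a convex pmf, the twice summed error converges uniformly if and only if the variance is finite. We show that this last equivalence fails without convexity.
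\end{abstract}

\bigskip

Keywords: convex, infinite support, least squares, misspecification, pmf, total variation

\section{Introduction}

Shape constraints make it possible to estimate a distribution nonparametrically without choosing a tuning parameter. For a convex density on the half-line, the least squares estimator (LSE) was characterized by \cite{GJW01}, who also found its pointwise limit. Its distribution function and the integral of that function were studied by \cite{DRW07} and \cite{BR08}.

\medskip

For a probability mass function (pmf), the rate is usually $\sqrt n$ and the estimation error can be treated as a random element of a sequence space. \cite{JW09} did so for a monotone pmf $p_0$ with arbitrary support, obtaining limits in $\ell_r$ for $r\ge2$, and in $\ell_1$ when $\sum_k\sqrt{p_0(k)}<\infty$. Log-concave, $k$-monotone and completely monotone pmf's are considered in \cite{BJRP13}, \cite{Gig17} and \cite{BF20}; the first of these papers allows the model to be misspecified.

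The convex LSE $\hat p_n$ of a pmf was introduced by \cite{DHKR13}, and \cite{BD15} proved a Marshall-type inequality for its distribution function. The work closest to ours is \cite{BDK}. Their main result (Theorem 4.2 in the preprint of April 2014) is the joint weak convergence of $\sqrt n(\hat p_n-p_0)$, of its partial sums and of its double partial sums, when $p_0$ is convex and has a finite support. The same assumptions underlie the calibration of the convexity tests of \cite{BDKtest}. They exclude the geometric and Zipf distributions, and they make the limit problem finite-dimensional, so that the choice of a norm plays no role.

\medskip

Our purpose is to remove both assumptions and to determine in which norms the convergence then takes place. Let $p_0$ be any pmf on $\NN$, let $p^*$ be its least squares projection onto the convex sequences, and let $s_1<s_2<\cdots$ be the knots of $p^*$, with $s_0=0$. We prove that $\sqrt n(\hat p_n-p^*)$ always converges weakly in $\ell_2$, and its partial sums in $\ell_\infty$. For $1\le r<2$, it converges weakly in $\ell_r$ if and only if
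\[
\sum_j (s_{j+1}-s_j)^{1-r/2}\,p^*(s_j)^{r/2}<\infty .
\]
For $r=1$, this asks that the masses of the linear pieces of $p^*$ have summable square roots. When $p_0$ is convex, the double partial sums converge weakly in $\ell_\infty$ if and only if $p_0$ has a finite variance.

\medskip

When $p_0$ is convex, the $\ell_2$ statement can be obtained from the directional differentiability of Hilbert projections \citep{Zar71,FS19} once the tangent cone is identified. For general $p_0$ we follow the argument of \cite{Har77}. Hilbert space methods do not give the other statements. Our main tool for those is a Lipschitz property of the convex projection in a family of norms built from sums over intervals. Deducing a Lipschitz bound from uniform bounds on the linear pieces of the projection is an idea used, for the supremum norm, by \cite{WS13} and \cite{LSW13}; see \cite{YB19} for contraction properties of isotonic regression. Our starting estimates for these pieces are discrete forms of known results on spline projections \citep{Cie63,PS14}.

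\medskip

Section \ref{sec:notation} fixes the notation. Section \ref{sec:char} contains the characterization of the LSE, the Lipschitz property and the resulting risk bounds. The limit process and the main theorem are presented in Section \ref{sec:asymp}, and examples in Section \ref{sec:examples}. The proofs are given in Section \ref{sec:proofs}.

\section{Notation}\label{sec:notation}

\begin{description}
\item $\bullet$ \ Sequences are indexed by $\NN=\{0,1,\dots\}$, and intervals of indices are sets of integers. We write $|J|$ for the cardinality of $J$, $u(J)=\sum_{k\in J}u(k)$, $\langle u,v\rangle=\sum_ku(k)v(k)$, and $\|u\|_r$ for the $\ell_r$-norm. The letter $C$ denotes an absolute constant and $C_r$ a constant that depends only on $r$. Both may change from line to line.

\item $\bullet$ \ For $z\ge1$, $\Delta u(z)=u(z+1)-2u(z)+u(z-1)$, and $z$ is a knot of $u$ if $\Delta u(z)>0$. With $t_z(k)=(z-k)_+$, we put
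\[
F_u(k)=u([0,k]),\qquad H_u(z)=\sum_{k=0}^{z-1}F_u(k)=\langle u,t_z\rangle .
\]
Thus $\Delta H_u(z)=u(z)$, and every finitely supported $\psi$ satisfies
\begin{equation}\label{parts}
\psi=\sum_{z\ge1}\Delta\psi(z)\,t_z,\qquad \langle u,\psi\rangle=\sum_{z\ge1}H_u(z)\,\Delta\psi(z).
\end{equation}

\item $\bullet$ \ $\cC=\{u\in\ell_2:\Delta u\ge0\}$, and $\Pi$ is the projection of $\ell_2$ onto this closed convex cone. Elements of $\cC$ are non-negative and non-increasing.

\item $\bullet$ \ $X_1,\dots,X_n$ are i.i.d.\ from an arbitrary pmf $p_0$, and $p_n$ is their empirical pmf. We set
\[
\hat p_n=\Pi p_n,\quad p^*=\Pi p_0,\quad \WW_n=\sqrt n(p_n-p_0),\quad \hat g_n=\sqrt n(\hat p_n-p^*).
\]

\item $\bullet$ \ $\cK=\{s_1<s_2<\cdots\}$ is the set of knots of $p^*$, $s_0=0$, and $L_j=s_{j+1}-s_j$. For $1\le r<2$,
\[
\Sigma_r=\sum_jL_j^{1-r/2}\,p^*(s_j)^{r/2},
\]
the sum being over all $j\ge0$ such that $s_{j+1}$ exists. We also put $D=H_{p^*}-H_{p_0}$, $D_n=H_{\hat p_n}-H_{p_n}$ and $\cZ=\{z\ge1:D(z)=0\}$.

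\item $\bullet$ \ $\WW=V-V(\NN)\,p_0$, where the $V(k)$ are independent $\mathcal N(0,p_0(k))$ variables. This centered Gaussian element of $\ell_2$ has covariances $p_0(k)\one_{\{k=l\}}-p_0(k)p_0(l)$. We write $\HH=H_{\WW}$.

\item $\bullet$ \ For an interval $Q$, $[u]_Q$ is the supremum of $|u(J)|$ over the finite intervals $J\subset Q$. For a partition $\cQ$ of $\NN$ into intervals, called blocks, and $1\le r<\infty$,
\[
\|u\|_{\cQ,r}=\Big(\sum_{Q\in\cQ}|Q|^{1-r}\,[u]_Q^r\Big)^{1/r}.
\]
For $r=1$ this is $\sum_Q[u]_Q$, and an infinite block is allowed. We call $\cQ$ regular if its blocks are finite and the size $\rho(x)$ of the block containing $x$ satisfies $\rho(y)\le4\rho(x)+|x-y|$ for all $x,y$.
\end{description}

\section{Characterization and stability of the convex LSE}\label{sec:char}

We first recall the characterization of \cite{DHKR13}, in a form that applies to $p_0$ as well as to $p_n$.

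\begin{prop}\label{Char}
Let $u\in\ell_2$ and $q\in\cC$. Then $q=\Pi u$ if and only if $H_q\ge H_u$, with equality at the knots of $q$. If $u$ is a pmf, then so is $q=\Pi u$, and $H_q-H_u$ has arbitrarily large zeros. If in addition $q$ has a last knot $s$, then $u$, $q$ and $H_q-H_u$ vanish on $[s,\infty)$.
\end{prop}

In particular $D\ge0$ and $\cK\subset\cZ$. The map $\Pi$ is $1$-Lipschitz in $\ell_2$. The next theorem shows that it is Lipschitz in many other norms.

\begin{theorem}\label{Stab}
For all $u,v\in\ell_2$ and $1\le r\le\infty$,
\begin{equation}\label{Lip3}
\|\Pi u-\Pi v\|_r\le3\|u-v\|_r .
\end{equation}
Moreover,
\begin{equation}\label{LipQ}
\|\Pi u-\Pi v\|_{\cQ,r}\le C\|u-v\|_{\cQ,r}
\end{equation}
holds for every partition $\cQ$ if $r=1$, and for every regular partition if $1<r<\infty$.
\end{theorem}

With the single block $\NN$, \eqref{LipQ} gives $\|F_{\Pi u}-F_{\Pi v}\|_\infty\le C\|F_u-F_v\|_\infty$. This is a Marshall-type inequality in which neither $u$ nor $v$ has to be convex. Other partitions take advantage of the cancellations in $\WW_n$ over long blocks, and lead to the following bounds.

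\begin{theorem}\label{Risk}
For every pmf $p_0$, every $n$ and every $r\in[1,2)$,
\begin{equation}\label{RiskR}
E\|\hat g_n\|_r^r\le C_r\,\Sigma_r .
\end{equation}
Furthermore, if $q$ is any convex pmf that is affine on each block of a partition $\cQ$, then
\begin{equation}\label{Oracle}
E\|\hat p_n-p_0\|_1\le C\Big(\|p_0-q\|_1+\sum_{Q\in\cQ}\sqrt{p_0(Q)/n}\Big).
\end{equation}
\end{theorem}

Inequality \eqref{Oracle} is a convex counterpart of the bound of \cite{Bir89} for the Grenander estimator. It remains informative when $\Sigma_1=\infty$.

\section{Asymptotics of the convex LSE}\label{sec:asymp}

\subsection{The limit process}

Consider the closed convex cone
\[
\cT=\big\{g\in\ell_2:\ \Delta g(z)\ge0\text{ for }z\in\cZ\setminus\cK,\ \ \Delta g(z)=0\text{ for }z\ge1,\ z\notin\cZ\big\}.
\]
If $p_0$ is convex, then $p^*=p_0$, every $z\ge1$ belongs to $\cZ$, and $\cT$ consists of the sequences in $\ell_2$ that are convex except possibly at the knots of $p_0$. Under misspecification, the slope of $g$ is in addition forbidden to change where $D>0$.

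\begin{theorem}\label{Exist}
There is a unique minimizer $\hat g$ of $\|g-\WW\|_2$ over $g\in\cT$. It is the only $g\in\cT$ such that
\begin{equation}\label{Fenchel}
H_g(z)
\begin{cases}
\ge\HH(z)&\text{for all }z\in\cZ,\\
=\HH(z)&\text{if $z\in\cK$ or $z$ is a knot of $g$.}
\end{cases}
\end{equation}
\end{theorem}

Apart from square summability, no condition at infinity is needed. We write $\hat\GG=F_{\hat g}$ and $\hat\HH=H_{\hat g}$.

\subsection{Weak convergence}

\begin{theorem}\label{Main}
Let $p_0$ be any pmf on $\NN$.
\begin{itemize}
\item[(i)] As $n\to\infty$,
\[
\sqrt n(\hat p_n-p^*)\Rightarrow\hat g\ \text{ in }\ell_2,\qquad
\sqrt n(F_{\hat p_n}-F_{p^*})\Rightarrow\hat\GG\ \text{ in }\ell_\infty .
\]
\item[(ii)] Let $1\le r<2$. If $\Sigma_r<\infty$, then $\sqrt n(\hat p_n-p^*)\Rightarrow\hat g$ in $\ell_r$. If $\Sigma_r=\infty$, then $\sqrt n\|\hat p_n-p^*\|_r\to\infty$ in probability.
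\item[(iii)] If $p_0$ is convex and $EX_1^2<\infty$, then $\sqrt n(H_{\hat p_n}-H_{p_0})\Rightarrow\hat\HH$ in $\ell_\infty$. If $EX_1^2=\infty$, then $\sqrt n\|H_{\hat p_n}-H_{p^*}\|_\infty\to\infty$ in probability, whether or not $p_0$ is convex.
\end{itemize}
These weak convergences hold jointly, and jointly with $\WW_n\Rightarrow\WW$ in $\ell_2$.
\end{theorem}

Part (i) implies convergence in $\ell_r$ for all $r\in[2,\infty]$, and convergence of $\sqrt n(H_{\hat p_n}-H_{p^*})$ to $\hat\HH$ on every finite set. It therefore contains the theorem of \cite{BDK}. Together, (i) and (ii) decide convergence in $\ell_r$ for every $p_0$ and every $r\in[1,\infty]$.

Since $p^*$ is non-negative, non-increasing and affine on $[s_j,s_{j+1}]$, the mass $p^*([s_j,s_{j+1}))$ lies between $L_jp^*(s_j)/2$ and $L_jp^*(s_j)$. Hence the LSE is $\sqrt n$-consistent for $p^*$ in total variation if and only if
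\[
\sum_j\sqrt{p^*([s_j,s_{j+1}))}<\infty .
\]

\section{Examples}\label{sec:examples}

\subsection{Strictly convex pmf's}

If $\Delta p_0>0$ everywhere, then $\cT=\ell_2$ and $\hat g=\WW$, so that $\sqrt n\|\hat p_n-p_n\|_2\to0$ in probability. Here $\Sigma_r=\sum_kp_0(k)^{r/2}$. All the convergences in Theorem \ref{Main} hold for a geometric pmf. For $p_0(k)\propto(k+1)^{-1-\alpha}$ with $\alpha>0$, the LSE converges in $\ell_r$ if and only if $r(1+\alpha)>2$, and its double sums converge in $\ell_\infty$ if and only if $\alpha>2$.

\subsection{Sparse knots}

Let $T_z=2t_z/(z(z+1))$ be the triangular pmf, and let $p_0\propto\sum_{j\ge1}j^{-\gamma}T_{2^j}$ with $\gamma>1$. For $j\ge1$ we have $s_j=L_j=2^j$, and $p_0(s_j)$ is of order $2^{-j}j^{-\gamma}$. Thus $\Sigma_r$ converges exactly when $\sum_j2^{j(1-r)}j^{-\gamma r/2}$ does. The LSE converges at rate $\sqrt n$ in every $\ell_r$ with $r>1$, and in $\ell_1$ if and only if $\gamma>2$.

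On the other hand, $\sum_kp_0(k)^{r/2}=\infty$ for every $r<2$. Hence $\|\WW\|_r=\infty$ almost surely, and the empirical pmf is not $\sqrt n$-consistent in any of these norms. In this example the convexity constraint improves the rate of convergence.

\subsection{Double sums under misspecification}

The convexity assumption in the first half of Theorem \ref{Main}(iii) cannot be removed, even when all moments are finite.

\begin{prop}\label{Counter}
There is a pmf with $p_0(k)=O(e^{-k})$ for which $\sqrt n\|H_{\hat p_n}-H_{p^*}\|_\infty\to\infty$ in probability.
\end{prop}

We do not have a criterion for uniform convergence of the double sums when $p_0$ is not convex and has a finite variance.

\section{Proofs}\label{sec:proofs}

\noindent\textbf{Proof of Proposition \ref{Char}.} \ Every $h\in\cC$ equals $\sum_z\Delta h(z)t_z$. The series converges monotonically, and hence in $\ell_2$. Now $q=\Pi u$ if and only if $\langle q-u,h\rangle\ge0$ for all $h\in\cC$, with equality for $h=q$. This gives the first assertion.

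Let $u$ be a pmf and $d=H_q-H_u\ge0$. Then $q\ne0$, so $q$ has a knot. If $s$ is its last knot, then $q=0$ on $[s,\infty)$ and $d(s)=0$. Whenever $z\ge s$ and $d(z)=0$, we have $0\le d(z-1)+d(z+1)=-u(z)\le0$. By induction, $u=d=0$ on $[s,\infty)$. If there is no last knot, then $d$ also has arbitrarily large zeros. Letting $z\to\infty$ along the zeros in $H_q(z)/z=H_u(z)/z$ gives $q(\NN)=1$. \hfill$\Box$

\subsection{Spline projections and stability}

Fix a set $Z$ of integers $0=z_0<\dots<z_I=N$, called nodes. Let $P=P_Z$ be the orthogonal projection of $\mathbb R^{N+1}$ onto the sequences that are affine between consecutive nodes. Let $\phi_i$ be the sequence of this kind that equals $1$ at $z_i$ and $0$ at the other nodes. With $h_i=z_{i+1}-z_i$ and $h_{-1}=h_I=1$,
\begin{equation}\label{Gram}
\mu_i:=\sum_k\phi_i(k)=\frac{h_{i-1}+h_i}2,\qquad \langle\phi_i,\phi_{i+1}\rangle=\frac{h_i^2-1}{6h_i},\qquad\sum_i\phi_i=1 .
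\end{equation}
The support $S_i$ of $\phi_i$ is an interval with at most $2\mu_i$ points, and each point lies in at most two supports. If $B$ is the inverse of the Gram matrix $G=(\langle\phi_i,\phi_l\rangle)$, then
\[
Pw=\sum_ic_i\phi_i,\qquad c_i=\sum_lB_{il}\,y_l,\qquad y_l=\langle w,\phi_l\rangle .
\]

\begin{lemma}\label{Decay}
The norm of $P$ is at most $3$ in $\ell_\infty$ and in $\ell_1$. If $\mu_{il}$ is the largest $\mu_j$ with $j$ between $i$ and $l$ inclusive, then
\begin{equation}\label{Bil}
|B_{il}|\le C(2/3)^{|i-l|}/\mu_{il}.
\end{equation}
If $w$ is supported on $[0,M]$ and $(M,M']$ contains $m\ge1$ nodes, then
\begin{equation}\label{Tail}
\sum_{k>M'}|Pw(k)|\le C(2/3)^m\|w\|_1 .
\end{equation}
\end{lemma}

\noindent\textbf{Proof.} \ By \eqref{Gram}, row $i$ of $G$ has sum $\mu_i$, and its off-diagonal entries have sum at most $\mu_i/3$. With $\Lambda=\mathrm{diag}(\mu_i)$, the tridiagonal matrix $R=3\Lambda^{-1}G-2\,\mathrm{Id}$ is therefore stochastic, and $\mu_iR_{il}=\mu_lR_{li}$. Hence
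\[
B=\frac32\sum_{\nu\ge0}\Big(-\frac12\Big)^\nu R^\nu\Lambda^{-1}.
\]
This gives $\|Pw\|_\infty\le3\max_l|y_l|/\mu_l\le3\|w\|_\infty$. The $\ell_1$ bound follows because $P$ is symmetric.

We have $(R^\nu)_{il}=0$ for $\nu<|i-l|$. A nearest-neighbour path from $i$ to $l$ visits any given $j$ between them, so
\[
\frac{(R^\nu)_{il}}{\mu_l}\le\sum_{e=0}^\nu(R^e)_{ij}\frac{(R^{\nu-e})_{jl}}{\mu_l}
=\sum_{e=0}^\nu(R^e)_{ij}\frac{(R^{\nu-e})_{lj}}{\mu_j}\le\frac{\nu+1}{\mu_j}.
\]
Summing over $\nu\ge|i-l|$ proves \eqref{Bil}. Finally, if $S_l$ meets $[0,M]$ and $S_i$ meets $(M',N]$, then $i-l\ge m-1$. The left side of \eqref{Tail} is thus at most $\sum_l|y_l|\sum_{i\ge l+m-1}\mu_i|B_{il}|$, and $\sum_l|y_l|\le\|w\|_1$. \hfill$\Box$

\begin{lemma}\label{Block}
Let $\cQ$ be a partition of $[0,N]$ into intervals. Then $\|Pw\|_{\cQ,r}\le C\|w\|_{\cQ,r}$ if $r=1$, or if $\cQ$ is regular and $1<r<\infty$. Also, $\|Pw\|_r\le3\|w\|_r$ for $1\le r\le\infty$.
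\end{lemma}

\noindent\textbf{Proof.} \ If $0\le\psi\le1$ is unimodal and supported on an interval $J$, then its level sets are subintervals of $J$, so that $|\langle w,\psi\rangle|\le[w]_J$.

Let $J$ be a subinterval of a block $Q$, and let $\psi$ be the sum of the $\phi_i$ with $S_i\subset J$. It is unimodal, and $\langle Pw,\psi\rangle=\langle w,\psi\rangle$. On $J$, the difference $1-\psi$ is a sum of at most four of the $\phi_i$, since their supports contain an endpoint of $J$. Each support meets at most three supports. Therefore
\begin{equation}\label{Local}
[Pw]_Q\le[w]_Q+12\max\big\{|c_i|\min(\mu_i,|Q|):\ S_i\cap Q\ne\emptyset\big\}.
\end{equation}

\emph{The case $r=1$.} By the triangle inequality, we may assume that $w$ is supported on one block $Q$, with $[w]_Q=1$. The indices $l$ such that $S_l$ meets $Q$ form an interval $A$. We have $|y_l|\le1$ on $A$ and $y_l=0$ elsewhere, so \eqref{Bil} gives
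\[
\mu_i|c_i|\le C(2/3)^{\mathrm{dist}(i,A)}.
\]
By \eqref{Local}, $[Pw]_Q\le C$. The other blocks contribute at most $\sum_{k\notin Q}|Pw(k)|\le\sum_{i:S_i\not\subset Q}\mu_i|c_i|$. At most four indices in the last sum belong to $A$, so it is bounded by $C$.

\emph{A supremum bound.} Let $\cQ$ be regular, and assume that $[w]_{Q'}\le|Q'|$ for all blocks $Q'$. Fix a block $Q$ and a point $x\in S_i\cap Q$. Every point of $S_l$ is within distance $2(|i-l|+1)\mu_{il}$ of $x$. Adding up the sizes of the blocks that meet $S_l$ and using regularity, we get
\[
|y_l|\le[w]_{S_l}\le|S_l|+2\max_{S_l}\rho\le C\big(|Q|+(|i-l|+1)\mu_{il}\big).
\]
By \eqref{Bil}, $|c_i|\le C(1+|Q|/\mu_i)$. Now \eqref{Local} yields $[Pw]_Q\le C|Q|$.

\emph{Interpolation.} Put $f_w(x)=[w]_Q/|Q|$ for $x\in Q$, so that $\|w\|_{\cQ,r}=\|f_w\|_r$. We have shown that $\|f_{Pw}\|_r\le C_0\|f_w\|_r$ for $r=1$ and $r=\infty$, with an absolute constant $C_0$. For $\lambda>0$, let $w''=w\min(1,\lambda/f_w)$ and $w'=w-w''$. Then $f_{w''}\le\lambda$ and $f_{w'}=(f_w-\lambda)_+$. Hence $f_{Pw}\le f_{Pw'}+C_0\lambda$, and
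\[
\sum_x\big(f_{Pw}(x)/C_0-\lambda\big)_+\le\sum_x\big(f_w(x)-\lambda\big)_+ .
\]
Integration against $r(r-1)\lambda^{r-2}d\lambda$ gives $\|f_{Pw}\|_r\le C_0\|f_w\|_r$. When all blocks are singletons, Lemma \ref{Decay} allows $C_0=3$. \hfill$\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{Stab}.} \ Let $\Pi_Nu$ be the projection of the restriction of $u$ to $[0,N]$ onto the convex sequences on $[0,N]$. Any pointwise limit $q$ of a subsequence of $\Pi_Nu$ is convex, and $\|u-q\|_2\le\|u-\Pi u\|_2$ by Fatou's lemma. As $\|\Pi_Nu\|_2\le\|u\|_2$, it follows that $\Pi_Nu\to\Pi u$ pointwise.

The knots of $\Pi_Nu$ are exactly the interior nodes of $Z$ if and only if $\Delta P_Zu>0$ at these nodes and $\langle P_Zu-u,h\rangle\ge0$ for every convex $h$ on $[0,N]$. In that case $\Pi_Nu=P_Zu$. These conditions define a convex set of vectors $u$. They therefore split the segment from $v$ to $u$ into finitely many subsegments, with relative lengths $\lambda_Z$, say. Since $\Pi_N$ is continuous,
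\begin{equation}\label{Average}
\Pi_Nu-\Pi_Nv=\sum_Z\lambda_ZP_Z(u-v),\qquad\lambda_Z\ge0,\quad\sum_Z\lambda_Z=1 .
\end{equation}
Apply Lemma \ref{Block} to the partition that $\cQ$ induces on $[0,N]$. If $\cQ$ is regular, take $N$ to be the right endpoint of a block. Then let $N\to\infty$, using that all our norms are lower semicontinuous under pointwise convergence. \hfill$\Box$

\subsection{Risk bounds}

Let $\bar F(x)=P(X_1\ge x)$ for real $x$, and $\chi(y)=\max\{k:\bar F(k)\ge y\}$ for $0<y\le1$. Then $\chi(y)\ge x$ if and only if $y\le\bar F(x)$. We may assume that $X_i=\chi(U_i)$ with independent uniform variables $U_i$. Let $\alpha_n$ be the empirical process of the $U_i$, and $\omega_n(t)=\sup_{y\le t\wedge1}|\alpha_n(y)|$. For every $t\ge0$ and every interval $Q$,
\begin{equation}\label{Maximal}
E\,\omega_n(t)^2\le16t,\qquad E[\WW_n]_Q^2\le64\,p_0(Q).
\end{equation}
The first bound follows from symmetrization and Doob's inequality, applied conditionally on the ordered sample. The second follows because $[\WW_n]_Q$ is at most the oscillation of $\alpha_n$ over a fixed real interval of length $p_0(Q)$.

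We shall use a Whitney decomposition adapted to the knots. Let $\delta(x)$ be the distance from $x$ to $\cK_0=\cK\cup\{0\}$. Call a dyadic interval $Q=[i2^\nu,(i+1)2^\nu)$ admissible if $\delta\ge|Q|$ on $Q$. The maximal admissible intervals and the singletons of $\cK_0$ form a partition $\cQ^*$ of $\NN$. The dyadic parent of a maximal admissible interval is not admissible, so
\[
\rho(x)\le\max(\delta(x),1),\qquad\delta(x)<4\rho(x).
\]
Consequently $\cQ^*$ is regular, and $[s_j,s_{j+1})$ contains at most eight blocks of each size.

\begin{lemma}\label{Whitney}
Let $1\le r<2$.
\begin{itemize}
\item[(a)] If $\Delta g\ge0$ outside $\cK$, then $\|g\one_{[s,\infty)}\|_r\le C\|g\one_{[s,\infty)}\|_{\cQ^*,r}$ for every $s\in\cK_0$.
\item[(b)] $\sum_{Q\in\cQ^*}|Q|^{1-r}p_0(Q)^{r/2}\le C_r\Sigma_r$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof.} \ (a) A singleton block contributes the same amount to both norms. Any other block $Q\subset[s,\infty)$ has two neighbours $Q^-,Q^+\subset[s,\infty)$, and $g$ is convex on the union of the three. Let $A$ be the largest value of $[g]_{Q'}/|Q'|$ over these three blocks. For $x\in Q$, convexity implies that $g\ge g(x)$ throughout $Q^-$ or throughout $Q^+$. Hence $g\le A$ on $Q$. The sequence $A-g$ is concave and non-negative on $Q$, with mean at most $2A$. Such a sequence is bounded by four times its mean, so $|g|\le7A$ on $Q$. Since $|Q|\le5|Q^\pm|$ by regularity, summing over $Q$ proves (a).

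(b) We know that $D\ge0$, with $D=0$ on $\cK$. By \eqref{parts}, every finitely supported $\psi$ thus satisfies
\begin{equation}\label{Compare}
\Delta\psi\ge0\text{ outside }\cK\quad\Longrightarrow\quad\langle p_0,\psi\rangle\le\langle p^*,\psi\rangle .
\end{equation}
A block $Q\subset[s_j,s_{j+1})$ lies within distance $5|Q|$ of some $e\in\{s_j,s_{j+1}\}$. Take
\[
\psi(k)=\Big(1-\frac{|k-e|}{10|Q|}\Big)_+\one_{[s_j,s_{j+1}]}(k).
\]
Then $\psi\ge1/2$ on $Q$, and \eqref{Compare} gives $p_0(Q)\le20|Q|p^*(s_j)$. The blocks in $[s_j,s_{j+1})$ therefore contribute at most
\[
Cp^*(s_j)^{r/2}\sum_{\nu\ge0:\,2^\nu\le L_j}2^{\nu(1-r/2)}\le C_rL_j^{1-r/2}p^*(s_j)^{r/2}.
\]
If there is a last knot, the remaining blocks have $p_0(Q)=0$ by Proposition \ref{Char}. \hfill$\Box$

\bigskip

\noindent\textbf{Proof of Theorem \ref{Risk}.} \ Outside $\cK$ we have $\Delta\hat g_n=\sqrt n\,\Delta\hat p_n\ge0$. Lemma \ref{Whitney}(a) and Theorem \ref{Stab} give $\|\hat g_n\|_r\le C\|\WW_n\|_{\cQ^*,r}$. Then \eqref{RiskR} follows from \eqref{Maximal} and Lemma \ref{Whitney}(b).

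Next, $\hat p_n-q$ is convex on each block of $\cQ$, so it changes sign at most twice there. Since $\Pi q=q$,
\[
\|\hat p_n-q\|_1\le3\|\hat p_n-q\|_{\cQ,1}\le C\|p_n-q\|_{\cQ,1}\le C\big(n^{-1/2}\|\WW_n\|_{\cQ,1}+\|p_0-q\|_1\big).
\]
Together with \eqref{Maximal}, this proves \eqref{Oracle}. \hfill$\Box$

\subsection{The limit process and the derivative of the projection}

\begin{lemma}\label{Dense}
Every $h\in\cT$ is the limit in $\ell_2$ of finitely supported sequences $h_j$ such that $\Delta h_j(z)\in\{0,\Delta h(z)\}$ for all $z\notin\cK$. In particular, $h_j\in\cT$.
\end{lemma}

\noindent\textbf{Proof.} \ Suppose that $\cK$ has a last element $s$. Then $h$ is convex on $[s,\infty)$ and tends to zero, so $h=\sum_z\Delta h(z)t_z$ on $[s,\infty)$. The identity extends to $\NN$ because both sides have the same second differences. Take for $h_j$ the partial sums. For $j\ge s$ the remainders decrease to zero, so they converge in $\ell_2$.

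Suppose now that $\cK$ is infinite. Let $[a,b]=[s_j,s_{j+1}]$, $L=b-a$ and $x_0=\lfloor(a+b)/2\rfloor$. Let $\lambda$ be the affine sequence that agrees with $h$ at $x_0$ and $x_0+1$. Define $h_j=h$ on $[0,a]$, $h_j=0$ on $[b,\infty)$, and
\[
h_j(k)=(h-\lambda)(k)\,\one_{\{k\le x_0\}}+\lambda(a)\frac{b-k}L,\qquad k\in[a,b].
\]
The definitions agree at $a$ and $b$, and $\Delta h_j$ is as required. It is enough to show that $|\lambda|\le C\varepsilon$ on $[a,b]$, where $\varepsilon^2=L^{-1}\sum_{k=a}^bh(k)^2$, because then $\|h-h_j\|_2\le C\|h\one_{[a,\infty)}\|_2\to0$.

This bound is clear for $L<20$. For $L\ge20$, each of the ranges $a+\beta L\le x\le a+(\beta+0.1)L$, with $\beta=0,0.2,0.7,0.9$, contains at least $L/20$ integers. They thus contain integers $x_1,\dots,x_4$ with $|h(x_i)|\le\sqrt{20}\,\varepsilon$. By convexity, the slope of $\lambda$ lies between the slopes of the chords of $h$ over $[x_1,x_2]$ and $[x_3,x_4]$, so its absolute value is at most $C\varepsilon/L$. Moreover $\lambda(x_2)\le h(x_2)\le C\varepsilon$, and extending the first chord to $x_0$ gives $\lambda(x_0)=h(x_0)\ge-C\varepsilon$. The bound follows. \hfill$\Box$

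\bigskip

\noindent\textbf{Proof of Theorem \ref{Exist}.} \ The projection theorem gives existence and uniqueness. For small $\varepsilon>0$, the sequence $\hat g+\varepsilon t_z$ belongs to $\cT$ if $z\in\cZ$, and so does $\hat g-\varepsilon t_z$ if $z\in\cK$ or $z$ is a knot of $\hat g$. Hence $\hat g$ satisfies \eqref{Fenchel}.

Conversely, let $g\in\cT$ satisfy \eqref{Fenchel}. Take $h\in\cT$ and its approximations $h_j$ from Lemma \ref{Dense}. By \eqref{parts}, $\langle g-\WW,h_j\rangle\ge0$, with equality when $h=g$. Letting $j\to\infty$ shows that $g$ is the projection of $\WW$ onto $\cT$. \hfill$\Box$

\bigskip

Let $\Gamma$ be the projection of $\ell_2$ onto $\cT$. For $t>0$ put
\[
\Gamma_tw=\frac{\Pi(p_0+tw)-p^*}t ,
\]
so that $\hat g_n=\Gamma_{1/\sqrt n}\WW_n$ and $\hat g=\Gamma\WW$.

\begin{lemma}\label{Deriv}
For every $w\in\ell_2$, $\Gamma_tw\to\Gamma w$ in $\ell_2$ as $t\downarrow0$. If $\cK$ is infinite and $w$ is finitely supported, the convergence holds in $\ell_1$.
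\end{lemma}

\noindent\textbf{Proof.} \ Let $g_t=\Gamma_tw$, $q_t=\Pi(p_0+tw)$ and
\[
d_t=H_{q_t}-H_{p_0+tw}=D+t(H_{g_t}-H_w).
\]
The projection inequality $\|\Pi u-\Pi v\|_2^2\le\langle u-v,\Pi u-\Pi v\rangle$ gives $\|g_t\|_2^2\le\langle w,g_t\rangle$. Thus $g_t$ is bounded in $\ell_2$, and $q_t\to p^*$ and $d_t\to D$ pointwise. Fix $z\ge1$. By Proposition \ref{Char}, for small $t$:
\begin{itemize}
\item if $z\notin\cK$, then $\Delta g_t(z)\ge0$;
\item if $z\notin\cZ$, then $d_t(z)>0$, so $z$ is not a knot of $q_t$ and $\Delta g_t(z)=0$;
\item if $z\in\cZ$, then $H_{g_t}(z)\ge H_w(z)$;
\item if $z\in\cK$, then $z$ is a knot of $q_t$, so $H_{g_t}(z)=H_w(z)$.
\end{itemize}
Let $g$ be the weak limit of $g_t$ along a sequence $t\downarrow0$. It inherits these relations. Hence $g\in\cT$, and $\langle g-w,h\rangle\ge0$ for all finitely supported $h\in\cT$ by \eqref{parts}. Lemma \ref{Dense} extends this to all $h\in\cT$. Taking $h=g$, we get along the sequence
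\[
\|g\|_2^2\le\liminf\|g_t\|_2^2\le\limsup\|g_t\|_2^2\le\langle w,g\rangle\le\|g\|_2^2 .
\]
The convergence is therefore strong, and $\langle g-w,g\rangle=0$. It follows that $g=\Gamma w$, which proves the first assertion.

Let $\cK$ be infinite and let $w$ be supported on $[0,M]$. Given $m$, choose $M'$ so that $(M,M']$ contains $m$ points of $\cK$. We know that $\Pi_Np_0\to p^*$ pointwise and that $\|\Pi_N(p_0+tw)-\Pi_Np_0\|_2\le t\|w\|_2$. So there are $t_0>0$ and $N_0$ such that these $m$ points are knots of $\Pi_N(p_0+tw)$ for all $0\le t\le t_0$ and $N\ge N_0$. They then belong to each $Z$ that occurs in \eqref{Average} for $u=p_0+tw$ and $v=p_0$. Applying \eqref{Tail} and letting $N\to\infty$, we obtain
\[
\sup_{0<t\le t_0}\sum_{k>M'}|g_t(k)|\le C(2/3)^m\|w\|_1 .
\]
As $m$ is arbitrary and $g_t$ converges pointwise, it converges in $\ell_1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{Main}}

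We use two standard facts. First, to prove weak convergence it suffices to prove it for truncations whose errors are small in probability, for large $n$ and for the limit \citep[Theorem 3.2]{Bil99}. Second, if $Y_n\Rightarrow Y$ in a separable space and $f_n(y_n)\to f(y)$ whenever $y_n\to y$, then $f_n(Y_n)\Rightarrow f(Y)$ \citep[Theorem 1.11.1]{VW96}. Uniformly Lipschitz maps that converge pointwise have this property.

\medskip

\noindent\textbf{Convergence in $\ell_2$.} \ The multivariate central limit theorem and the bound $E\|\WW_n\one_{(M,\infty)}\|_2^2\le p_0((M,\infty))$ give $\WW_n\Rightarrow\WW$ in $\ell_2$. The maps $\Gamma_t$ are $1$-Lipschitz, so Lemma \ref{Deriv} yields $(\WW_n,\hat g_n)\Rightarrow(\WW,\hat g)$ in $\ell_2\times\ell_2$. In particular, each point of $\cK$ is a knot of $\hat p_n$ with probability tending to one.

\medskip

\noindent\textbf{Finitely many knots.} \ Suppose that $\cK$ has a last element $s$. Then $\Sigma_r<\infty$, and $p_0$ is supported on $[0,s)$ by Proposition \ref{Char}. Hence $\Delta D_n=\hat p_n\ge0$ on $[s,\infty)$. If $s$ is a knot of $\hat p_n$, then $D_n\ge0$ vanishes at $s$ and at arbitrarily large points. By convexity it vanishes on $[s,\infty)$, so $\hat p_n=0$ on $(s,\infty)$. With probability tending to one, $\hat g_n$ thus lies in the finite-dimensional space of sequences supported on $[0,s]$ with sum zero. On this space, the inclusion into $\ell_r$ and the maps $u\mapsto F_u$ and $u\mapsto H_u$ into $\ell_\infty$ are continuous. The theorem follows in this case. From now on, $\cK$ is infinite.

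\medskip

\noindent\textbf{Convergence in (i) and (ii).} \ Put
\[
\|u\|_{\BB}=\|u\|_2+[u]_{\NN}+\|u\|_{\cQ^*,r},
\]
where the last term is included only when we prove (ii) for some $r$ with $\Sigma_r<\infty$. Let $\BB$ be the closure of the finitely supported sequences in this norm. It is a separable Banach space of sequences, and $\|u\|_\BB\le3\|u\|_1$.

By \eqref{Maximal} and Lemma \ref{Whitney}(b), $\sup_nE\|\WW_n\one_{(M,\infty)}\|_\BB\to0$ as $M\to\infty$. The same bound holds for $\WW$ by lower semicontinuity. Hence $\WW\in\BB$ almost surely, and $\WW_n\Rightarrow\WW$ in $\BB$.

By Theorem \ref{Stab}, the maps $\Gamma_t$ are uniformly Lipschitz for $\|\cdot\|_\BB$ and send $\ell_1$ into $\ell_1$. They therefore send $\BB$ into $\BB$. By Lemma \ref{Deriv} they converge in $\BB$ on a dense subset, and so on all of $\BB$, with limit $\Gamma$. We conclude that $(\WW_n,\hat g_n)\Rightarrow(\WW,\hat g)$ in $\BB\times\BB$. Since $\|F_u\|_\infty\le[u]_\NN$, this proves (i).

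Now let $\Sigma_r<\infty$. Both $\hat g_n$ and $\hat g$ lie in the closed set $\{g\in\BB:\Delta g\ge0\text{ outside }\cK\}$. A convergent sequence in this set has uniformly small tails in $\BB$, and hence in $\ell_r$ by Lemma \ref{Whitney}(a). The inclusion of the set into $\ell_r$ is thus continuous, and $\hat g_n\Rightarrow\hat g$ in $\ell_r$.

\medskip

\noindent\textbf{Divergence in (ii).} \ Let $\Sigma_r=\infty$. By (i) and the portmanteau theorem, it suffices to show that $\|\hat g\|_r=\infty$ almost surely. Let $\phi_j$, $j\ge0$, now denote the hat functions with nodes $s_0,s_1,\dots$, and let $\mu_j=(L_{j-1}+L_j)/2$ with $L_{-1}=1$. Since $\Delta\phi_j$ is supported on $\cK$, \eqref{parts} and \eqref{Fenchel} give
\begin{equation}\label{Hats}
\langle\hat g,\phi_j\rangle=\langle\WW,\phi_j\rangle,\qquad\langle p^*,\phi_j\rangle=\langle p_0,\phi_j\rangle .
\end{equation}
We claim that
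\begin{equation}\label{Var}
v_j:=\langle p_0,\phi_j^2\rangle\ge\mu_j\,p^*(s_j)/30 .
\end{equation}
If $L_{j-1}=L_j=1$, then $\phi_j^2=\phi_j=\one_{\{s_j\}}$ and the claim follows from \eqref{Hats}. Otherwise, let $[a,b]$ be a longest interval between consecutive nodes that has $s_j$ as an endpoint. Its length $L=b-a$ is at least $\max(2,\mu_j)$. Put
\[
\psi=\Big(\frac{\phi_j}3-\frac1{36}\Big)\one_{[a,b]\setminus\{s_j\}} .
\]
Then $\psi\le\phi_j^2$, and $\Delta\psi\le0$ outside $\{a,b\}$. By \eqref{Compare}, $v_j\ge\langle p_0,\psi\rangle\ge\langle p^*,\psi\rangle$. On $[a,b]$ we have $p^*=p^*(s_j)\phi_j+\beta(1-\phi_j)$ for some $\beta\ge0$, while
\[
\langle1-\phi_j,\psi\rangle=\frac{L^2-1}{18L}-\frac{L+1}{72}\ge0,\qquad
\langle\phi_j,\psi\rangle=\frac{(L-1)(2L-1)}{18L}-\frac{L-1}{72}\ge\frac L{30}.
\]
This proves \eqref{Var}.

By Jensen's inequality and \eqref{Hats},
\[
\|\hat g\|_r^r=\sum_j\langle|\hat g|^r,\phi_j\rangle\ge\sum_j\mu_j^{1-r}\big|\langle V,\phi_j\rangle-V(\NN)\langle p_0,\phi_j\rangle\big|^r .
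\]
As $\sum_j\mu_j^{1-r}\langle p_0,\phi_j\rangle^r\le1$, it remains to show that $\sum_j\mu_j^{1-r}|\langle V,\phi_j\rangle|^r=\infty$. The variable $\langle V,\phi_j\rangle$ is $\mathcal N(0,v_j)$. By \eqref{Var} and $\mu_j\ge L_j/2$, the series $\sum_j\mu_j^{1-r}v_j^{r/2}$ diverges, and so it diverges along the even or along the odd indices. For indices of the same parity, the variables $\langle V,\phi_j\rangle$ are independent. The three-series theorem now gives almost sure divergence.

\medskip

\noindent\textbf{Divergence in (iii).} \ By \eqref{Fenchel}, $\hat\HH(s_j)=\HH(s_j)$. This is a centered Gaussian variable with variance $\mathrm{Var}(X_1\wedge s_j)$, which tends to infinity if $EX_1^2=\infty$. Hence $\|\hat\HH\|_\infty=\infty$ almost surely, and the portmanteau theorem applies again.

\medskip

\noindent\textbf{Convergence in (iii).} \ Let $p_0$ be convex with $EX_1^2<\infty$. For each $j$, the stopped process $H_{\hat g_n}(\cdot\wedge s_j)$ is a continuous function of $\hat g_n\in\ell_2$. It is thus enough to prove that, for every $\varepsilon>0$,
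\begin{equation}\label{Htail}
\lim_{j\to\infty}\limsup_{n\to\infty}P\Big(\sup_{z\ge s_j}|H_{\hat g_n}(z)-H_{\hat g_n}(s_j)|>\varepsilon\Big)=0 .
\end{equation}
The corresponding statement for $\hat\HH$ then follows from the portmanteau theorem. We treat separately the two terms of $H_{\hat g_n}=H_{\WW_n}+\sqrt nD_n$.

For $z\ge M$, $H_{\WW_n}(M)-H_{\WW_n}(z)$ is the empirical process of the sample evaluated at $x\mapsto(x\wedge z-M)_+$. These functions increase with $z$, so they form a VC-subgraph class of index at most two, with envelope $(x-M)_+$. For such a class, the expected supremum of the empirical process is at most a constant times the $L_2$-norm of the envelope \citep[Theorems 2.6.7 and 2.14.1]{VW96}. This norm tends to zero as $M\to\infty$.

For the second term, we show that if $a<z<b$ and $a,b$ are consecutive knots of $\hat p_n$, then
\begin{equation}\label{Gap}
0\le\sqrt nD_n(z)\le150\,b\;\omega_n\big(26\bar F(b/20)\big).
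\end{equation}
Let $L=b-a\ge2$. On $[a,b]$, let $\psi_0$ be the residual of the least squares affine fit to $k\mapsto(k-z)_+-L/2$. Lemma \ref{Decay}, with two nodes, gives $|\psi_0|\le2L$. Define
\[
\psi(k)=\psi_0(k)+\frac{90}L\bigg(\Big(k-\frac{a+b}2\Big)^2-\frac{L(L+2)}{12}\bigg),\qquad k\in[a,b],
\]
and $\psi=0$ elsewhere. The sequence $\psi$ is convex on $[a,b]$, is orthogonal to all affine sequences, and has $\Delta\psi(z)\ge1$. Since $L(L+2)/12\le L^2/6$, we also have
\[
|\psi|\le25L,\qquad \psi(k)\ge L\ \text{ for $k\in[a,b]$ within distance $L/20$ of $a$ or $b$}.
\]
In particular $\Delta\psi\ge0$ outside $\{a,b\}$. As $D_n(a)=D_n(b)=0$ and $\hat p_n$ is affine on $[a,b]$, \eqref{parts} gives
\begin{equation}\label{Gap2}
D_n(z)\le\langle\hat p_n-p_n,\psi\rangle=-\langle p_n,\psi\rangle .
\end{equation}
Moreover $\langle p_0,\psi\rangle\ge0$. Indeed, $\{\psi<0\}$ is an interval, and by convexity of $p_0$ there is an affine $\lambda$ such that $p_0-\lambda\le0$ on this interval and $p_0-\lambda\ge0$ outside it.

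Centering \eqref{Gap2} directly would not suffice when $a$ is much smaller than $b$, so we first discard some observations near $a$. Let $\tau=\bar F(b/20)$ and
\[
f(y)=\psi(\chi(y))\,\one_{\{y\le26\tau\}},\qquad0<y\le1 .
\]
If $y>\tau$, then $\chi(y)<b/20\le a+L/20$. Hence $\psi(\chi(y))\ge0$, and $\psi(\chi(y))\ge L$ if also $y\le\bar F(a)$. It follows that $\langle p_n,\psi\rangle\ge n^{-1}\sum_if(U_i)$. It also follows that $\int_0^1f\ge0$. Indeed, if $26\tau\ge\bar F(a)$ the integral equals $\langle p_0,\psi\rangle$, and otherwise it is at least $-25L\tau+25\tau L=0$. Finally,
\[
f(y)=\sum_{x=a}^{b+1}\big(\psi(x)-\psi(x-1)\big)\one_{\{y\le\bar F(x)\wedge26\tau\}},
\]
and $\sum_x|\psi(x)-\psi(x-1)|\le150L$. By \eqref{Gap2},
\[
\sqrt nD_n(z)\le-\sqrt n\Big(\frac1n\sum_{i=1}^nf(U_i)-\int_0^1f\Big)\le150L\,\omega_n(26\tau).
\]
This proves \eqref{Gap}. The argument is deterministic given the $U_i$, so the dependence of $a$ and $b$ on the sample causes no difficulty.

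The sequence $D_n$ vanishes at the knots of $\hat p_n$, and after the last one. On the event that $s_j$ is a knot of $\hat p_n$, whose probability tends to one, grouping the values of $b$ into the ranges $2^{i-1}<b\le2^i$ therefore gives
\[
\sup_{z\ge s_j}nD_n(z)^2\le C\sum_{i:\,2^i>s_j}4^i\,\omega_n\big(26\bar F(2^i/40)\big)^2 .
\]
By \eqref{Maximal}, the right side has expectation at most $C\sum_{i:\,2^i>s_j}4^i\bar F(2^i/40)$. Since $EX_1^2<\infty$, this is the tail of a convergent series. Thus \eqref{Htail} holds, and the proof is complete. \hfill$\Box$

\subsection{Proof of Proposition \ref{Counter}}

Let $s_0=0$ and $s_j=10^j$ for $j\ge1$. Choose $\beta_j>0$ decreasing so fast that $q=\sum_{j\ge1}\beta_jt_{s_j}$ is $O(e^{-k})$, and normalize $q$ to be a pmf. Put $d(z)=0$ for $z\in\{-1,s_0,s_1,\dots\}$ and $d(z)=q(z+1)/3$ for the other $z\in\NN$. Define
\[
p_0(k)=q(k)-d(k+1)+2d(k)-d(k-1),\qquad k\in\NN .
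\]
Then $q/3\le p_0\le5q/3$ and $H_{p_0}=H_q-d$. Hence $p_0$ is a positive pmf, and Proposition \ref{Char} shows that $p^*=q$ and $\cZ=\cK=\{s_1,s_2,\dots\}$. Consequently $\hat g=\sum_jc_j\phi_j$, with $\phi_j$ as in \eqref{Hats} and $c_j=\hat g(s_j)$.

Define $\theta=\sum_j\theta_j\phi_j$ recursively by $\theta_0=1$ and $\langle\theta,\phi_j\rangle=0$ for all $j\ge0$. By \eqref{Gram}, $\langle\phi_j,\phi_{j+1}\rangle\ge L_j/8\ge\mu_j/8$. Induction gives $|\theta_j|\le8^j$, and so $\sum_j|\theta_j|\phi_j(k)\le8(k+1)$. The series $\langle\WW,\theta\rangle=\sum_j\theta_j\langle\WW,\phi_j\rangle$ thus converges absolutely, almost surely. Its sum is Gaussian with variance $\mathrm{Var}\,\theta(X_1)$, which is positive because $\theta$ is not constant.

Suppose that $A=\|\hat\HH\|_\infty<\infty$. With $h=\lfloor L_j/3\rfloor$ and $x\in\{s_j+h,s_{j+1}-h\}$,
\[
h^2|\hat g(x)|=|\hat\HH(x+h)-2\hat\HH(x)+\hat\HH(x-h)|\le4A,
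\]
since $\hat g$ is affine on $[s_j,s_{j+1}]$. Extrapolating to $s_j$ gives $|c_j|\le CA/L_j^2$. It follows that
\[
\sum_{i,j}|c_i||\theta_j|\langle\phi_i,\phi_j\rangle\le CA\sum_i8^i/L_i<\infty .
\]
We may therefore sum in either order, and \eqref{Hats} yields
\[
0=\sum_ic_i\langle\phi_i,\theta\rangle=\sum_j\theta_j\langle\hat g,\phi_j\rangle=\langle\WW,\theta\rangle .
\]
This event has probability zero. Hence $\|\hat\HH\|_\infty=\infty$ almost surely, and the result follows from Theorem \ref{Main}(i) and the portmanteau theorem. \hfill$\Box$

\end{document}
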